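\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qinst}{\mathfrak{q}}
\newcommand{\Rabs}{R_{\mathrm{abs}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Absolute convergence radius of the Nekrasov sum\\
with adjoint matter at positive $b^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The instanton partition function of the 4d $\mathcal{N}=2^*$ $U(N)$ theory is a
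sum over $N$-tuples of partitions. Le Floch proved that its absolute convergence
radius is~$1$ for generic parameters with
$b^2=\epsilon_1/\epsilon_2\notin[0,+\infty)$. For irrational $b^2>0$ he gave
upper and lower bounds, with different exponents, in terms of the exponential
type~$B$ of~$b^2$. We determine the radius whenever $B=0$, hence for almost every
$b^2>0$, with generic mass and Coulomb parameters. It equals $e^{-\Lambda}$,
where $\Lambda$ is the value of an explicit variational problem for the
boundaries of large Young diagrams. We show that $\Lambda>0$, so absolute
convergence in the whole unit disk fails even for badly approximable~$b^2$. For
every finite~$B$, the radius is comparable to
$(1+|m/\epsilon_2|)^{-2N}e^{-B/(1+b^2)}$, which identifies the sharp exponent.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Instanton sums with adjoint matter}

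Localization expresses the instanton partition function~\cite{Nek} of the
$\mathcal{N}=2^*$ $U(N)$ theory as a sum
$\sum_{\vec Y}\qinst^{|\vec Y|}Z_{\vec Y}$ over tuples
$\vec Y=(Y_1,\dots,Y_N)$ of Young diagrams. Its terms depend on the equivariant
parameters $\epsilon_1,\epsilon_2$, the adjoint mass~$m$ and the Coulomb
parameters~$a_I$. They are homogeneous of degree zero, so we measure all
parameters in units of~$\epsilon_2$ and write
\begin{equation}
\epsilon_2=1,\qquad \epsilon_1=b^2=x,\qquad Q=1+x,\qquad a_{IJ}=a_I-a_J .
\end{equation}
With a prime denoting the transposed diagram,
\begin{equation}\label{Z}
\begin{gathered}
Z_{\vec Y}=\prod_{I,J=1}^N\ \prod_{(i,j)\in Y_I}
\zeta\bigl(a_{IJ}+(Y_{I,i}-j+1)-x(Y'_{J,j}-i)\bigr),\\
\zeta(y)=\Bigl(1-\frac my\Bigr)\Bigl(1-\frac m{Q-y}\Bigr).
\end{gathered}
\end{equation}
The \emph{absolute convergence radius} $\Rabs$ is the radius of convergence of
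$\sum_{\vec Y}\qinst^{|\vec Y|}|Z_{\vec Y}|$. Inside this radius the sum over
diagrams can be rearranged at will.

Le Floch~\cite{LF1} proved that $\Rabs=1$ for $b^2\in\CC\setminus[0,+\infty)$
and generic $m,a$, and that some terms are singular for rational $b^2>0$. In the
remaining case of irrational $x=b^2>0$, his result involves the
\emph{exponential type}
\begin{equation}
B=\limsup_{n\to+\infty}\frac1n\log\frac1{\|nx\|},\qquad \|y\|=\dist(y,\ZZ).
\end{equation}
Assuming that $m$ and the $a_{IJ}$ with $I\neq J$ are not real, he showed that
\begin{equation}\label{old}
A_1\,e^{-8B/\max(1,b^2)}\leq\Rabs\leq\min\bigl(1,A_2\,e^{-B/(1+b^2)}\bigr)
\end{equation}
for some positive continuous functions $A_1,A_2$ of the parameters. In
particular $\Rabs=0$ if $B=+\infty$. The two exponents in~\eqref{old} differ by
a factor between $8$ and~$16$. Moreover $B=0$ for all irrationals that are not
Liouville numbers, and in this typical case \eqref{old} does not determine the
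radius. We address both points.

\subsection{The absolute convergence radius}

From now on $x>0$ is irrational with $B<+\infty$. The answer is a variational
problem with kernels
\begin{equation}
g_{IJ}(E)=\log|\zeta(a_{IJ}+E)|,\qquad E\in\RR .
\end{equation}
Its unknowns describe how the lattice points close to a line $xi+j=\text{const}$
are shared between a large diagram and its complement. Write
$\Delta_cF(h)=F(h)-F(h+c)$.

\begin{definition}\label{def}
A \emph{profile} is a continuous function $F\colon\RR\to\RR$ such that
$\Delta_1F\geq0$ and $\Delta_xF\geq0$, which vanishes near $+\infty$ and is
constant near $-\infty$. This constant is its \emph{drop}. For two profiles set
\begin{equation}\label{P}
P_{F,G}(E)=\frac1x\int_\RR\Delta_1F(v)\,\Delta_xG(v+1-E)\,dv .
\end{equation}
A \emph{configuration} consists of finitely many \emph{windows}~$w$, each with a
height $H_w\geq0$ and profiles $F_{1w},\dots,F_{Nw}$. The drops $\alpha_{Iw}$
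of these profiles must not all vanish, and must obey
\begin{equation}\label{constraint}
H_w\geq\alpha_I\coloneqq\sum_{w'}\alpha_{Iw'}\qquad\text{whenever }\alpha_{Iw}>0 .
\end{equation}
\end{definition}

A profile need not be monotone. The energy, resonance density and area of a
configuration are
\begin{equation}\label{EDA}
\begin{gathered}
\cE=\sum_w\sum_{I,J}\int_\RR g_{IJ}(E)\,P_{F_{Iw},F_{Jw}}(E)\,dE,\qquad
\cD=2\sum_{w,I}P_{F_{Iw},F_{Iw}}(0),\\
\cA=\sum_I\Bigl(2\sum_wH_w\alpha_{Iw}-\alpha_I^2\Bigr).
\end{gathered}
\end{equation}
Taking suprema over all configurations, we define
\begin{equation}
\Lambda=\sup\frac{\cE}{\cA},\qquad \Lambda_B=\sup\frac{\cE+B\,\cD}{\cA}.
\end{equation}
For $N=1$, the constant $\Lambda$ reduces to
\begin{equation}\label{Lambda1}
\Lambda^{(1)}=\sup\Bigl\{\int_\RR\log|\zeta(E)|\,P_{F,F}(E)\,dE
\Bigm| F\text{ a profile of drop }1\Bigr\}.
\end{equation}

We call $\gamma\in\CC$ \emph{non-resonant} if $\gamma\notin\ZZ+x\ZZ$ and
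$\log\dist(\gamma+nx,\ZZ)=o(|n|)$ as $n\to\pm\infty$. Every non-real number is
non-resonant, and so is almost every real number by the Borel--Cantelli lemma.

\begin{theorem}[On the $\mathcal{N}=2^*$ sum at positive $b^2$]\label{thm}
Let $b^2>0$ be irrational, of finite exponential type~$B$, and set
$\beta=B/(1+b^2)$. Assume that $a_{IJ}\notin\RR$ for $I\neq J$, and that
$m+a_{IJ}$ is non-resonant for all $I,J$, including $I=J$.
\begin{itemize}
\item If $B=0$, the radius is exactly
\begin{equation}\label{exact}
\Rabs=e^{-\Lambda}.
\end{equation}
\item For every $B$,
\begin{equation}\label{sandwich}
\max(\Lambda_B,\beta)\leq-\log\Rabs\leq\Lambda+\beta .
\end{equation}
\item One has $\Lambda_B\geq\Lambda\geq\Lambda^{(1)}>0$, hence $\Rabs<1$.
\item There is a constant $C$ depending only on $N,b^2,a$, and locally bounded
in $b^2$ and~$a$, such that
\begin{equation}\label{explicit}
e^{-4N}\leq(1+|m|)^{2N}e^{\beta}\,\Rabs\leq C .
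\end{equation}
\end{itemize}
The lower bounds on $\Rabs$ hold for every $m\in\CC$.
\end{theorem}

Non-resonance only serves to keep numerators from being too small. Some such
condition is needed, since $Z_{\vec Y}=1$ for $m=0$. The theorem allows real
masses, which \cite{LF1} excludes. Under exactly the hypotheses of~\cite{LF1} we
obtain the following replacement for~\eqref{old}.

\begin{corollary}\label{cor}
If $m$ and all $a_{IJ}$ with $I\neq J$ are non-real, then
\[
e^{-4N}(1+|m|)^{-2N}e^{-\beta}\leq\Rabs\leq
\min\bigl(e^{-\beta},e^{-\Lambda^{(1)}}\bigr)<1 .
\]
\end{corollary}

Combined with~\cite{LF1}, this shows that for generic $m,a$ the sum converges
absolutely in the whole unit disk \emph{if and only if}
$b^2\notin[0,+\infty)$. Good rational approximations of~$b^2$, which \cite{LF1}
singles out as the main obstacle to $\Rabs=1$, are therefore not the only one.

\paragraph{What is not determined.}
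For $B>0$ the bounds~\eqref{sandwich} fix $\Rabs$ only up to a factor, bounded
independently of $m$ and~$B$. We do not know whether $-\log\Rabs=\Lambda_B$ in
that case. We also have no closed form for~$\Lambda$. For $N=1$ and small
imaginary mass the bounds agree to first order, and
Proposition~\ref{prop:smallmass} gives
\begin{equation}\label{smallmass}
-\log\Rabs=\frac{B+\pi|m|}{1+b^2}+O(|m|^2).
\end{equation}

\paragraph{Earlier techniques.}
Termwise estimates for Nekrasov sums were developed in~\cite{ILT,ABT,LF1} and
extended to unitary quivers in~\cite{LF2}, whose main theorems exclude $b^2>0$.
From~\cite{LF1} we borrow the $O(\sqrt{|\lambda|})$ bound on boxes with a given
weight, the sorting of boxes by leg length, the hook-shaped test diagrams, and a
choice of color that avoids vanishing numerators. Both \cite[\S5]{LF1} and
\cite[\S2.3]{LF2} observe that a triangular diagram of slope~$b^2$ has bounded
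weights, and the latter deduces exponential growth for large mass shifts. Our
profiles generalize this example and account for all possible growth when $B=0$.

Several other ingredients have precedents. Loehr and Warrington~\cite{LW} study
arm--leg statistics through the heights $xi+j$ along the boundary of a diagram.
Hooks of slope $p/q$ are related to $(p+q)$-cores in~\cite{BFN}. Logarithmic
sums over an irrational rotation are classical, see~\cite{DLPS}. Quadratic
functionals govern Nekrasov sums in the different limit
$\epsilon_1,\epsilon_2\to0$~\cite{NO}. Our extraction of windows is an instance
of concentration-compactness~\cite{Lions}.

\subsection{Conformal blocks and cancellations}

Through the AGT correspondence~\cite{AGT}, the case $N=2$ with irrational
$b^2>0$ describes torus one-point Virasoro blocks with $c>25$. Probabilistic
constructions of such blocks~\cite{GRSS,BGKRX} concern the series in which each
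level is summed first. Theorem~\ref{thm} does not bound the radius of that
series from above. It measures instead the size of the individual terms.

The distinction is explicit for $N=1$, where the series summed by instanton
number equals $\prod_{n\geq1}(1-\qinst^n)^{-1+m(Q-m)/x}$~\cite{CO} and converges
for $|\qinst|<1$. Since $\Rabs<1$, exponentially large terms must cancel among
diagrams of the same size.

\section{Strategy and basic estimates}

\subsection{Formulas and notation}

The number of tuples of size $k$ is subexponential in~$k$, so, as
in~\cite[Appendix~B]{LF1},
\begin{equation}\label{limsup}
-\log\Rabs=\limsup_{|\vec Y|\to\infty}\frac{\log|Z_{\vec Y}|}{|\vec Y|}.
\end{equation}
For a partition $\lambda$ and all $i,j\geq1$, define the heights of boxes, row
ends and column ends by
\begin{equation}
\phi(i,j)=(i-1)x+j-1,\qquad v_i=\lambda_i+xi,\qquad u_j=x\lambda'_j+j-1 .
\end{equation}
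We write $v_i^I,u_j^I$ when $\lambda=Y_I$. Then \eqref{Z} becomes
\begin{equation}
\log|Z_{\vec Y}|=\sum_{I,J}\sum_{(i,j)\in Y_I}g_{IJ}(v^I_i-u^J_j).
\end{equation}
Because $\zeta(y)=\zeta(Q-y)=1+O(y^{-2})$, the kernels are integrable and obey
$g_{JI}(E)=g_{IJ}(Q-E)$.

Let $p_s/q_s$ be the convergents of~$x$. We use the standard
facts~\cite{Khin}
\begin{equation}\label{cf}
\frac1{2q_{s+1}}<|q_sx-p_s|<\frac1{q_{s+1}},\qquad
\|nx\|>\frac1{2q_s}\quad\text{for }0<n<q_s,
\end{equation}
and the formula $B=\limsup_s(\log q_{s+1})/q_s$ from~\cite[\S4.2]{LF1}.

\paragraph{Bounds on configurations.}
A profile of drop $\alpha$ satisfies $0\leq F\leq\alpha$ and
$\int\Delta_cF=c\alpha$. Hence, for drops $\alpha,\alpha'$,
\begin{equation}\label{Pbounds}
0\leq P_{F,G}\leq\alpha\alpha',\qquad \int P_{F,G}=\alpha\alpha' .
\end{equation}
By~\eqref{constraint}, $\cA\geq\sum_I\alpha_I^2$, and therefore
\begin{equation}\label{NA}
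\sum_w\sum_{I,J}\alpha_{Iw}\alpha_{Jw}\leq\Bigl(\sum_I\alpha_I\Bigr)^2\leq N\cA .
\end{equation}
Thus $\Lambda$ is finite. It is also non-negative, because a single linear ramp
of drop~$1$ and width $D$ has $P_{F,F}\leq1/D$, so its energy tends to zero as
$D\to\infty$. The constraint~\eqref{constraint} also gives a useful form of the
area,
\begin{equation}\label{areaint}
\cA=2\sum_I\int_0^\infty\min\Bigl(H,\sum_{w:\,H_w>H}\alpha_{Iw}\Bigr)dH .
\end{equation}

\paragraph{Removing the singularities.}
Fix $\eta>0$ smaller than $1/2$, $x/2$ and all $|\Im a_{IJ}|$ with $I\neq J$.
Set $\psi(y)=\max(0,\log(\eta/|y|))$, so that $\int_\RR\psi=2\eta$. Define
$g^\eta_{IJ}$ like $g_{IJ}$, after replacing the modulus of each of the four
factors of
\[
\zeta(y)=\frac{(y-m)(Q-y-m)}{y(Q-y)}
\]
by its maximum with~$\eta$. These kernels are continuous, are
$O(1/(1+E^2))$, and have the same symmetry as~$g_{IJ}$. They satisfy
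$\|g_{IJ}-g^\eta_{IJ}\|_{L^1}\leq8\eta$. If $\cE^\eta$ is the corresponding
energy, \eqref{Pbounds} and~\eqref{NA} give
\begin{equation}\label{Eeta}
|\cE-\cE^\eta|\leq8N\eta\,\cA .
\end{equation}
Only diagonal denominators can be smaller than~$\eta$, so
\begin{equation}\label{split}
\log|Z_{\vec Y}|=W^\eta(\vec Y)+\sum_I\Sigma(Y_I)-\Sigma'(\vec Y),
\end{equation}
where, with $E=v_i^I-u_j^J$ in the first and last lines,
\begin{align*}
W^\eta(\vec Y)&=\sum_{I,J}\sum_{(i,j)\in Y_I}g^\eta_{IJ}(E),\\
\Sigma(\lambda)&=\sum_{(i,j)\in\lambda}\bigl(\psi(v_i-u_j)+\psi(Q-v_i+u_j)\bigr),\\
\Sigma'(\vec Y)&=\sum_{I,J}\sum_{(i,j)\in Y_I}
\bigl(\psi(E+a_{IJ}-m)+\psi(Q-E-a_{IJ}-m)\bigr).
\end{align*}

\subsection{Convergence/divergence strategy}

To prove convergence we drop $\Sigma'\geq0$ and bound the other two terms
in~\eqref{split}. Section~\ref{sec:small} shows that small denominators
contribute at most $\beta+O(\eta)$ per box. The sharp constant comes from the
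fact that a weight $c(p-qx)$ belongs to a hook of length $c(p+q)$.
Section~\ref{sec:conv} shows that $W^\eta$ contributes at most $\Lambda+O(\eta)$
per box, by extracting a configuration from any sequence of large tuples.

To prove divergence, Section~\ref{sec:div} turns any configuration into a
sequence of tuples. Section~\ref{sec:Lambda} then estimates the variational
constants. Both directions rest on Lemma~\ref{lem:limit} below.

\subsection{From boxes to profiles}

\begin{lemma}\label{lem:crowd}
If $|\lambda|\leq k$ with $k\geq1$, any interval of length~$1$ contains
$O(\sqrt k)$ of the $v_i$ and $O(\sqrt k)$ of the~$u_j$.
\end{lemma}

\begin{proof}
Suppose the interval contains $v_{i_1},\dots,v_{i_r}$ with $i_1<\dots<i_r$. Then
$\lambda_{i_l}\geq\lambda_{i_r}+x(i_r-i_l)-1\geq x(r-l)-1$. Summing over $l$
gives $k\geq xr(r-1)/2-r$. For columns one finds
$x\lambda'_{j_l}\geq r-l-1$ in the same way.
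\end{proof}

Consequently, uniformly in $y\in\RR$ and $S\geq0$,
\begin{equation}\label{row}
\sum_{j:\,|y-u_j|\geq S}|g^\eta_{IJ}(y-u_j)|
+\sum_{i:\,|v_i-y|\geq S}|g^\eta_{IJ}(v_i-y)|=O\Bigl(\frac{\sqrt k}{1+S}\Bigr).
\end{equation}

\paragraph{A double sum.}
Let $\lambda,\mu$ lie in the square $[1,M]^2$. With a formal variable~$t$, set
\[
\chi_\lambda=\sum_{(i,j)\in\lambda}t^{\phi(i,j)},\qquad
V_\lambda=\sum_{i\leq M}t^{v_i},\qquad U_\lambda=\sum_{j\leq M}t^{u_j},
\]
and let a bar denote $t\mapsto1/t$. Summing along rows and columns gives
\begin{equation}\label{VU}
V_\lambda-V_\emptyset=(t^Q-t^x)\chi_\lambda,\qquad
U_\lambda-U_\emptyset=(t^x-1)\chi_\lambda .
\end{equation}
The standard formula for the tangent character, \cite[Theorem~2.11]{NY} or
\cite[Appendix~A]{LF1}, is the first equality in
\begin{equation}\label{char}
\begin{aligned}
&\sum_{(i,j)\in\lambda}t^{v_i(\lambda)-u_j(\mu)}
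+\sum_{(i,j)\in\mu}t^{Q-v_i(\mu)+u_j(\lambda)}\\
&\qquad=t^Q\chi_\lambda+\bar\chi_\mu-(1-t)(1-t^x)\chi_\lambda\bar\chi_\mu\\
&\qquad=t^Q\chi_\lambda+\bar\chi_\mu
+(V_\lambda-V_\emptyset)(\bar U_\mu-\bar U_\emptyset).
\end{aligned}
\end{equation}
The second follows from~\eqref{VU}. These identities hold for every real~$x$.

Take $(\lambda,\mu)=(Y_I,Y_J)$, apply the linear map
$t^E\mapsto g^\eta_{IJ}(E)$, and sum over $I,J$. The left side gives $2W^\eta$ by
the symmetry of the kernels. On the right, the exponents in each term other than
$V_\lambda\bar U_\mu$ form at most $M$ arithmetic progressions of step $1$
or~$x$, and each progression contributes $O(1)$. Thus
\begin{equation}\label{double}
W^\eta(\vec Y)=\frac12\sum_{I,J}\sum_{i,j\leq M}g^\eta_{IJ}(v_i^I-u_j^J)+O(M).
\end{equation}

\paragraph{The limit of the energy.}
If $F$ is bounded and $\Delta_cF\geq0$, then $\Delta_cF$ is integrable by
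telescoping. Formulas \eqref{P} and~\eqref{EDA} therefore define $\cE^\eta$ for
such functions too.

\begin{lemma}\label{lem:limit}
Let $L\to\infty$ along a sequence, and consider tuples contained in $[1,M]^2$,
where $M=\lceil AL\rceil$ and $A$ is fixed. Let $y_w$ be finitely many real
numbers, depending on~$L$, whose mutual distances tend to infinity. Assume the
following.
\begin{enumerate}
\item[(i)] For all $I,w$, the measures
$\frac xL\sum_{(i,j)\in Y_I}\delta_{\phi(i,j)-y_w}$ converge vaguely to
$F_{Iw}(h)\,dh$, with $F_{Iw}$ bounded.
\item[(ii)] For some fixed $S_0,\varepsilon>0$ and all large~$L$, each interval
$[n,n+1)$, $n\in\ZZ$, at distance more than $S_0$ from all the $y_w$ contains at
most $\varepsilon L$ of the $v^I_i$ with $i\leq M$.
\end{enumerate}
Then $\Delta_1F_{Iw}\geq0$ and $\Delta_xF_{Iw}\geq0$ almost everywhere, and
\[
\limsup_{L\to\infty}\Bigl|\frac{2x}{L^2}W^\eta(\vec Y)-\cE^\eta\Bigr|
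\leq C_A\,\varepsilon ,
\]
where $C_A$ depends only on $A$, $N$ and the kernels.
\end{lemma}

\begin{proof}
The exponents in $V_\emptyset$ and $U_\emptyset$ have bounded density. Hence
\eqref{VU} and~(i) give the vague limits
\begin{equation}\label{vague}
\begin{aligned}
\frac xL\sum_{i\leq M}\delta_{v_i^I-y_w}&\to\Delta_1F_{Iw}(h-Q)\,dh,\\
\frac xL\sum_{j\leq M}\delta_{u_j^I-y_w}&\to\Delta_xF_{Iw}(h-x)\,dh .
\end{aligned}
\end{equation}
In particular both densities are non-negative.

Fix $S>S_0+1$ and split the sum~\eqref{double} into three parts.
\begin{itemize}
\item Terms with $v_i^I$ farther than $S$ from all $y_w$ contribute
$O(\varepsilon L)$ for each~$j$ by~(ii), hence $O(\varepsilon LM)$ in total.
\item Terms with $|v_i^I-y_w|\leq S$ and $|u_j^J-y_w|>2S$ contribute $O(M/S)$
for each~$i$ by~\eqref{row}, hence $O(M^2/S)$ in total.
\item By~\eqref{vague}, the other terms, multiplied by $2x/L^2$, converge to
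\[
\frac1x\sum_{w,I,J}\int_{-S}^S\!dv\int_{-2S}^{2S}\!du\;
g^\eta_{IJ}(v-u)\,\Delta_1F_{Iw}(v-Q)\,\Delta_xF_{Jw}(u-x).
\]
\end{itemize}
As $S\to\infty$ the last expression tends to~$\cE^\eta$.
\end{proof}

\section{Small denominators}\label{sec:small}

\begin{proposition}\label{prop:small}
As $k=|\lambda|\to\infty$, uniformly in $\lambda$,
\[
\Sigma(\lambda)\leq\bigl(\beta+24\eta+o(1)\bigr)k .
\]
\end{proposition}

The proof occupies this section.

\paragraph{Small boxes.}
A box with arm $\mathsf a$ and leg $\ell$ has the two weights
$\mathsf a+1-x\ell$ and $x(\ell+1)-\mathsf a$. Call it \emph{small} if one of
them has modulus less than~$\eta$. Only one can, since they add up to
$Q>2\eta$. That weight is $\pm(r-nx)$ with $(r,n)=(\mathsf a+1,\ell)$ or
$(\mathsf a,\ell+1)$. We call $n\geq1$ the \emph{order} of the box. Then $r$ is
the integer closest to~$nx$, the hook length is $n+r$, and the box contributes
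$\psi(\|nx\|)$ to~$\Sigma(\lambda)$.

For a given order there are two possible pairs $(\mathsf a,\ell)$, and each
occurs at most once per row and once per column. Every box has
$\min(i,j)\leq\sqrt k$, and a box of order $n$ lies in a column of length at
least~$n$. The number $c_n$ of small boxes of order $n$ thus obeys
\begin{equation}\label{cn}
c_n\leq\min(4\sqrt k,\,2\lambda_n).
\end{equation}
By Lemma~\ref{lem:crowd}, each row or column has $O(\sqrt k)$ small boxes.

We also use a classical fact~\cite[\S2.7]{JK}. For a partition $\nu$ and an
integer $h\geq1$, the number of hooks of length divisible by~$h$ equals
$(|\nu|-|\text{$h$-core of }\nu|)/h$. In particular,
\begin{equation}\label{core}
\#\{\text{hooks of $\nu$ of length divisible by }h\}\leq|\nu|/h .
\end{equation}

\paragraph{Orders up to a given size.}
For $M\geq1$, let $s=s(M)$ be the index with $q_s\leq2M<q_{s+1}$. For
$1\leq n\leq M$, \eqref{cf} gives $|nx-np_s/q_s|<1/(2q_s)$. There are two cases.

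If $q_s\nmid n$, then
\begin{equation}\label{nonmult}
\|nx\|\geq\tfrac12\|np_s/q_s\|\geq\frac1{2q_s}\geq\frac1{4M}.
\end{equation}
Each class modulo $q_s$ contains at most $M/q_s+1\leq3M/q_s$ such~$n$, so
\begin{equation}\label{nonmultsum}
\sum_{n\leq M,\ q_s\nmid n}\psi(\|nx\|)
\leq\frac{3M}{q_s}\cdot2\sum_{l\geq1}\psi\Bigl(\frac l{2q_s}\Bigr)\leq12\eta M .
\end{equation}

If $n=cq_s$, the closest integer to $nx$ is $cp_s$, and
\begin{equation}\label{mult}
\|nx\|=c\,|q_sx-p_s|>\frac n{2q_sq_{s+1}}.
\end{equation}
A small box of this order contributes at most $\log(2q_{s+1})$, and its hook
length is divisible by $p_s+q_s$. By~\eqref{core}, such boxes in a
partition~$\nu$ contribute at most $\beta_s|\nu|$, where
\begin{equation}\label{betas}
\beta_s=\frac{\log(2q_{s+1})}{p_s+q_s},\qquad\limsup_{s\to\infty}\beta_s=\beta .
\end{equation}

\paragraph{Two scales use disjoint boxes.}
Set $T=\sqrt k\log^2k$ and $T_-=\sqrt k/\log^2k$. Call a column \emph{long} if
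its length exceeds~$T$, and a row long if its length exceeds~$xT$. There are
$O(k/T)$ long rows and columns. Their union is a partition~$\nu^+$. Deleting
them leaves, after a translation, a partition~$\nu$ whose boxes keep their arms
and legs. We have $|\nu|+|\nu^+|=k$, and small boxes in $\nu$ have order at
most~$T$.

Let $\sigma=s(T)$ and $\tau=s(k)$, so that $\sigma\leq\tau$ for large~$k$. Call
a small box \emph{resonant} if its order is divisible by~$q_\tau$, or if it lies
in~$\nu$ and its order is divisible by~$q_\sigma$.

If $\sigma=\tau$, resonant boxes contribute at most $\beta_\tau k$. If
$\sigma<\tau$, then $q_\tau>2T$, and $p_\tau>xT$ for large~$k$. A small box whose
order is divisible by $q_\tau$ then lies in both a long row and a long column,
so its hook is a hook of~$\nu^+$. Resonant boxes therefore contribute at most
$\beta_\tau|\nu^+|+\beta_\sigma|\nu|$. In both cases their contribution is at
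most $(\beta+o(1))k$.

\paragraph{The other boxes.}
By~\eqref{nonmult} with $M=k$, every other small box contributes at most
$\log(4k)$. The number of small boxes in~$\nu^+$ is $O(\sqrt k\cdot k/T)$, and
at most $4\sqrt k\,T_-$ have order less than~$T_-$. Both numbers are
$O(k/\log^2k)$, so the non-resonant boxes among them contribute $o(k)$.

It remains to consider orders $n\in[T_-,T]$ not divisible by~$q_\sigma$. Set
$\theta_n=\psi(\|nx\|)$ for these~$n$, and $\theta_n=0$ otherwise.
By~\eqref{cn}, the remaining contribution is at most
\begin{equation}\label{abel}
2\sum_n\lambda_n\theta_n=2\sum_j\sum_{n\leq\lambda'_j}\theta_n
\leq2k\max_{T_-\leq M\leq T}\frac1M\sum_{n\leq M}\theta_n .
\end{equation}
Fix $M$ in this range and let $s=s(M)\leq\sigma$. Non-multiples of $q_s$
contribute at most $12\eta$ to the average, by~\eqref{nonmultsum}. Multiples of
$q_s$ occur only if $s<\sigma$, in which case $2T_-<q_{s+1}\leq2T$. There are at
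most $M/q_s$ of them, and \eqref{mult} gives
$\theta_n\leq\log(4q_s\log^4k)$. They contribute at most
\[
\frac{\log(4q_s\log^4k)}{q_s}
\]
to the average. Since $B$ is finite, $\log q_{s+1}=O(q_s)$. Thus $q_s$ is at
least a constant times $\log k$, and the last expression tends to zero uniformly
in~$M$. Hence \eqref{abel} is at most $(24\eta+o(1))k$, which proves
Proposition~\ref{prop:small}.\qed

\section{Optimal convergence}\label{sec:conv}

\begin{proposition}\label{prop:regular}
For every $m\in\CC$,
\[
\limsup_{|\vec Y|\to\infty}\frac{W^\eta(\vec Y)}{|\vec Y|}\leq\Lambda+8N\eta .
\]
\end{proposition}

Inserting Propositions~\ref{prop:small} and~\ref{prop:regular}
into~\eqref{split} and letting $\eta\to0$ gives
\begin{equation}\label{upper}
-\log\Rabs\leq\Lambda+\beta .
\end{equation}
To prove Proposition~\ref{prop:regular}, take a sequence of tuples realizing the
limit superior. Write $k=|\vec Y|$ and $L=\sqrt{2xk}$. Fix $A\geq1$ and
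$\varepsilon>0$, and let $M=\lceil AL\rceil$.

\paragraph{Cutting long rows and columns.}
Replace each $Y_I$ by $Y_I\cap[1,M]^2$. A box with $i,j>k/M$ survives, and
$v_i^I$ and all the $u_j^J$ are unchanged for it. Every other box lies in the
first $k/M$ rows or columns. By~\eqref{row}, each such row or column contributes
$O(\sqrt k)$ to $W^\eta$, both before and after the cut. So $W^\eta$ changes by
$O(k/A)$. We work with the cut tuples, which have at most $k$ boxes.

\paragraph{Extracting windows.}
Call an interval $[n,n+1)$ \emph{heavy} if it contains more than $\varepsilon L$
of the $NM$ numbers~$v_i^I$. There are at most $NM/(\varepsilon L)=O(1)$ heavy
intervals. Along a subsequence their number is constant, and each mutual
distance either is constant or tends to infinity. Group together those at
constant distance, and choose one point $y_w$ in each group. Then condition~(ii)
of Lemma~\ref{lem:limit} holds. Since $0\leq v_i^I\leq QM$, we may also assume
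that $y_w/L\to H_w\in[0,+\infty)$.

The measures in condition~(i) are dominated by
\[
\frac xL\sum_{i\leq M}\sum_{j\in\ZZ}\delta_{(i-1)x+j-y_w}.
\]
This converges to $xA\,dh$, because the multiples of $x$ are equidistributed
modulo~$1$, uniformly with respect to a shift. So (i) holds along a further
subsequence, with $0\leq F_{Iw}\leq xA$. As $L^2=2xk$, Lemma~\ref{lem:limit}
yields, for the original sequence,
\begin{equation}\label{limE}
\lim\frac{W^\eta}k\leq\cE^\eta+C_A\varepsilon+O(1/A).
\end{equation}
Define the drops of the limiting functions by $\alpha_{Iw}=\int\Delta_1F_{Iw}$.
We next show that they obey~\eqref{constraint} and that $\cA\leq1$.

\paragraph{Cross-sections of a diagram.}
Fix $I$, and let $\Omega$ be the union of the rectangles
$[(i-1)x,ix)\times[j-1,j)$ over $(i,j)\in Y_I$. Let $\kappa(h)$ be the measure
of $\{X\mid(X,h-X)\in\Omega\}$, so that $\int\kappa=x|Y_I|$. Let $(X_0,X_0')$ be
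a point of the positive quadrant outside $\Omega$ for which $h_0=X_0+X_0'$ is
minimal. Then $\kappa(h)=h$ on $[0,h_0]$.

We claim that $\kappa$ is non-increasing on $[h_0,+\infty)$. Take $h\geq h_0$,
$d>0$ and $(X,X')\in\Omega$ with $X+X'=h+d$. Exactly one of $X<X_0$ and
$X'<X_0'$ holds. Send the point to $(X,X'-d)$ in the first case and to
$(X-d,X')$ in the second. The images lie in $\Omega$ at level~$h$. Their first
coordinate is less than $X_0$ in the first case and greater than $X_0$ in the
second. The map is thus injective and measure-preserving, which proves the
claim.

\paragraph{The area inequality.}
We have $\kappa(h)=\sum_{(i,j)\in Y_I}\Pi(h-\phi(i,j))$ with
$\Pi=\mathbf 1_{[0,1]}*\mathbf 1_{[0,x]}$. Therefore $\kappa(y_w+h)/L$ converges
to $x^{-1}(\Pi*F_{Iw})(h)$. This function is non-increasing, with total decrease
$\alpha_{Iw}$, because the derivative of $\mathbf 1_{[0,1]}*F_{Iw}$ is
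$-\Delta_1F_{Iw}(h-1)$. Hence
\begin{equation}
\lim_{S\to\infty}\ \lim_{L\to\infty}
\frac{\kappa(y_w-S)-\kappa(y_w+S)}L=\alpha_{Iw}.
\end{equation}
For large $L$ the intervals $[y_w-S,y_w+S]$ are disjoint.

The total decrease of $\kappa$ is $\kappa(h_0)=h_0$, so
$\liminf h_0/L\geq\alpha_I$. If $\alpha_{Iw}>0$, then $\kappa$ decreases
somewhere in the interval around~$y_w$, so $y_w+S\geq h_0$. This gives
$H_w\geq\alpha_I$, which is~\eqref{constraint}.

For $h\geq h_0$, the value $\kappa(h)$ equals the decrease of $\kappa$
after~$h$, while $\kappa(h)=h$ for $0\leq h\leq h_0$. For every $H>0$ it follows
that
\[
\liminf_{L\to\infty}\frac{\kappa(LH)}L\geq
\min\Bigl(H,\sum_{w:\,H_w>H}\alpha_{Iw}\Bigr).
\]
Integrate over $H$ with Fatou's lemma and sum over~$I$. By~\eqref{areaint} we
obtain $\cA\leq2xk/L^2=1$.

\paragraph{Conclusion.}
By Lemma~\ref{lem:rough} in the appendix, the $F_{Iw}$ can be approximated by
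profiles with no larger drops, with convergence of the drops and of~$\cE^\eta$.
The constraint~\eqref{constraint} is preserved. So \eqref{Eeta} and
$\Lambda\geq0$ give
\[
\cE^\eta\leq(\Lambda+8N\eta)\cA\leq\Lambda+8N\eta .
\]
If there is no window, or if all drops vanish, the same bound holds because
$\cE^\eta=0$. Letting $\varepsilon\to0$ and then $A\to\infty$ in~\eqref{limE}
proves Proposition~\ref{prop:regular}.\qed

\section{Radius upper bounds}\label{sec:div}

\subsection{Diagrams with prescribed profiles}

Assume that all $m+a_{IJ}$ are non-resonant. We prove that
\begin{equation}\label{lower}
-\log\Rabs\geq\Lambda_B .
\end{equation}

\paragraph{The choice of terms.}
Fix a configuration. After increasing its heights slightly, we may assume that
they are positive and distinct. Let $p/q=p_s/q_s$ run through a subsequence of
convergents with $(\log q_{s+1})/q_s\to B$. Fix an integer $K\geq1$, and set
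$L=Kxq$ and $y_w=LH_w$. Define
\begin{equation}\label{construct}
\begin{gathered}
\Phi_I(h)=L\sum_wF_{Iw}(h-y_w),\\
Y_I=\bigl\{(i,j)\in\ZZ_{\geq1}^2\bigm|xi<\Phi_I(\phi(i,j))\bigr\}.
\end{gathered}
\end{equation}
Since $\Delta_1\Phi_I\geq0$ and $\Delta_x\Phi_I\geq0$, decreasing $i$ or $j$
preserves the inequality, so $Y_I$ is a Young diagram. It lies in $[1,M]^2$ with
$M=\lceil AL\rceil$, where $A$ depends only on the configuration.

After rescaling $(xi,j)$ by~$1/L$, the diagram tends to the region
$X<\sum_{H_w>X+X'}\alpha_{Iw}$ of the positive quadrant. By~\eqref{areaint},
\begin{equation}\label{size}
|\vec Y|=\frac{L^2}{2x}\bigl(\cA+o(1)\bigr).
\end{equation}

\paragraph{The regular part.}
For bounded $h$ and large $L$ we have $\Phi_I(y_w+h)=LG_{Iw}(h)$, where
\[
G_{Iw}=F_{Iw}+\sum_{w':\,H_{w'}>H_w}\alpha_{Iw'} .
\]
The rows that reach height $y_w+h$ are those with $xi/L\leq H_w+o(1)$. For these
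rows, the pairs $(xi/L,\ (i-1)x-y_w\bmod1)$ become equidistributed in
$[0,H_w]\times\RR/\ZZ$. Since $G_{Iw}$ is continuous, condition~(i) of
Lemma~\ref{lem:limit} holds with limiting density $\min(H_w,G_{Iw})$.

This density differs from $F_{Iw}$ by a constant. Indeed, if $\alpha_{Iw}>0$
then $G_{Iw}\leq\alpha_I\leq H_w$, and otherwise both functions are constant.

A non-empty row satisfies $\Phi_I(v_i-Q)>\Phi_I(v_i-x)$, so its end lies within
a bounded distance of some~$y_w$. Empty rows have $v_i=xi$. Condition~(ii) thus
holds for every $\varepsilon>0$, and
\begin{equation}\label{Wlow}
W^\eta(\vec Y)=\frac{L^2}{2x}\bigl(\cE^\eta+o(1)\bigr).
\end{equation}

\paragraph{Small numerators.}
Every term of $\Sigma'$ has the form $\psi(\gamma+x\ell+r)$, where $\gamma$ is
one of the $m+a_{IJ}$, and $\ell,r$ are integers with $|\ell|\leq M+1$. For a
given numerator factor, each $\ell$ occurs at most once per column. If $\gamma$
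is non-real, these terms vanish once $\eta$ is small enough. Hence
\[
\Sigma'(\vec Y)\leq2M\sum_{\gamma\text{ real}}\ \sum_{|\ell|\leq M+1}
\psi(\|\gamma+x\ell\|),
\]
where $\gamma$ runs over at most $N^2$ values.

Cut the range of $\ell$ into at most $(2M+3)/q+1$ blocks of at most $q$
consecutive integers. By~\eqref{cf}, the points $\gamma+x\ell$ of one block are
$1/(2q)$-separated modulo~$1$. The point closest to~$0$ on each side contributes
$o(M)=o(q)$, by non-resonance. The others contribute at most
$2\sum_{l\geq1}\psi(l/(2q))\leq4\eta q$. We conclude that
\begin{equation}\label{numlow}
\Sigma'(\vec Y)\leq\bigl(C\eta+o(1)\bigr)L^2,
\end{equation}
with $C$ independent of $\eta$ and~$K$.

\paragraph{Counting resonances.}
If $B=0$ we simply use $\Sigma\geq0$. Suppose that $B>0$. Keep the diagram
$Y_I$ fixed, but evaluate heights and weights at $\bar x=p/q$ instead of~$x$.
Let $\mathcal R_I$ be the number of its diagonal weights that vanish
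at~$\bar x$. At~$x$, each of them equals $\pm c(p-qx)$ with $1\leq c\leq M/q$.
By~\eqref{cf},
\begin{equation}\label{SigmaR}
\Sigma(Y_I)\geq\mathcal R_I\log\frac{\eta\,q\,q_{s+1}}M
=\mathcal R_I\,(B+o(1))\,q .
\end{equation}

The number $\mathcal R_I$ is the constant term of~\eqref{char} at $\bar x$, with
$\lambda=\mu=Y_I$. The constant term of $V_\lambda\bar U_\emptyset$ is at most
$M/q$, since $v_i\in\ZZ$ forces $q\mid i$. Likewise that of
$V_\emptyset\bar U_\lambda$ is at most $M/p+1$. All other terms have
non-negative coefficients. Therefore
\begin{equation}\label{Rcount}
\mathcal R_I\geq\sum_{h\in\frac1q\ZZ}n_V(h)\,n_U(h)-O(K),
\end{equation}
where $n_V(h)$ and $n_U(h)$ are the coefficients of $t^h$ in $V_\lambda$
and~$U_\lambda$.

Let $k_h$ be the number of boxes of $Y_I$ at level $h\in\frac1q\ZZ$, with
$h-y_w$ bounded. The rows containing a lattice point at this level form one
class modulo~$q$, subject to $(i-1)\bar x\leq h$. The true height of such a
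point is $h+o(1)$, because $M|x-\bar x|\to0$. From~\eqref{construct} and
$L=Kxq$ we get
\[
k_h=K\min\bigl(H_w,G_{Iw}(h-y_w)\bigr)+O(1).
\]
Here and below, the $O(1)$ is an absolute constant once $q$ is large in terms
of~$K$. By~\eqref{VU},
\begin{align*}
n_V(h)&=K\,\Delta_1F_{Iw}(h-y_w-Q)+O(1),\\
n_U(h)&=K\,\Delta_xF_{Iw}(h-y_w-x)+O(1).
\end{align*}
Keep in~\eqref{Rcount} only the $O(q)$ levels in fixed intervals around
the~$y_w$, large enough to contain the supports of these differences. The
Riemann sums give
\[
\mathcal R_I\geq qK^2x\sum_wP_{F_{Iw},F_{Iw}}(0)-O(qK).
\]
Since $q^2K^2x=L^2/x$, \eqref{SigmaR} yields
\begin{equation}\label{Siglow}
\sum_I\Sigma(Y_I)\geq\frac{L^2}{2x}\bigl(B\,\cD-C/K+o(1)\bigr),
\end{equation}
with $C$ independent of $\eta$ and~$K$.

\paragraph{Collecting the factors.}
Insert \eqref{Wlow}, \eqref{numlow} and~\eqref{Siglow} into~\eqref{split}, and
use \eqref{Eeta} and~\eqref{size}. This gives
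\[
-\log\Rabs\geq\frac{\cE+B\,\cD-C'\eta-C'/K}{\cA}.
\]
Letting $\eta\to0$ and $K\to\infty$, and taking the supremum over
configurations, proves~\eqref{lower}. With~\eqref{upper} this
establishes~\eqref{exact}.

\subsection{Diagrams of a single color}

\paragraph{Hooks.}
Following~\cite[\S6.2]{LF1}, take $Y_1=(p,1^q)$ and all other diagrams empty,
along the same subsequence of convergents. The corner box gives the diagonal
factor $\zeta(p-qx)$, whose modulus is comparable to~$q_{s+1}$.

The other diagonal factors are $\zeta(n)$ for $1\leq n<p$ and $\zeta(1-nx)$ for
$0\leq n<q$. The off-diagonal factors are $\zeta(a_{1J}+xi+j)$ with $i=1$ or
$j=1$. None of these vanishes, as no $m+a_{IJ}$ lies in $\ZZ+x\ZZ$. Since
$\zeta(y)=1+O(y^{-2})$, their product has a finite non-zero limit. Thus
$\log|Z_{\vec Y}|=\log q_{s+1}+O(1)$ with $|\vec Y|=p+q$, and
$-\log\Rabs\geq\beta$. This completes the proof of~\eqref{sandwich}.

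\paragraph{Comparison with the $U(1)$ theory.}
Assume now only the hypotheses of Corollary~\ref{cor}. As $m$ is non-real, there
is an $\RR$-linear form $f\colon\CC\to\RR$ with $f(1)=1$ and $f(m)=Q/2$. As
in~\cite[\S6.2]{LF1}, choose $I$ maximizing $f(a_I)$. For $y=a_{IJ}+xi+j$ with
$i,j\geq1$ we have $f(y)\geq Q$. Hence $y\neq m$ and $y\neq Q-m$, so
$\zeta(y)\neq0$.

If $Y_I=\lambda$ is the only non-empty diagram, the off-diagonal factors are
these $\zeta(y)$. The logarithm of their modulus adds up to
\[
O\Bigl(\sum_{(i,j)\in\lambda}(xi+j)^{-2}\Bigr)=O(\log|\lambda|).
\]
So $\Rabs$ is at most the radius of the $U(1)$ theory with the same~$m$.
Theorem~\ref{thm} applies to that theory, and gives the upper bound in
Corollary~\ref{cor}. The lower bound is the first inequality
in~\eqref{explicit}, which is proved below for all~$m$.

\section{The variational constants}\label{sec:Lambda}

\subsection{First properties}

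Using a single color and a single window shows that $\Lambda\geq\Lambda^{(1)}$.
For $N=1$ there is equality, since then
$\cE\leq\Lambda^{(1)}\sum_w\alpha_{1w}^2\leq\Lambda^{(1)}\cA$. Also
$\Lambda_B\geq\Lambda$, because $\cD\geq0$.

By \eqref{Pbounds} and~\eqref{NA}, $\Lambda$ is a Lipschitz function of the
kernels in~$L^1$, hence is continuous in $m$ and~$a$. A real shift of $a_I$ can
be undone by translating the profiles of color~$I$. Thus, for $B=0$, the
radius~\eqref{exact} depends on the Coulomb parameters only through their
imaginary parts.

If $F(h)=\int_h^\infty\rho$ for a probability density~$\rho$ of compact support,
then $P_{F,F}$ is the density of
\begin{equation}\label{rv}
X_1+X_x+X-X',
\end{equation}
where the variables are independent, $X_c$ is uniform on $[0,c]$, and $X,X'$
have density~$\rho$. We use the convention
$\hat f(\omega)=\int f(y)e^{-\ii\omega y}dy$.

\subsection{Divergence inside the unit disk}

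\begin{proposition}\label{prop:pos}
If $m\notin\ZZ+x\ZZ$, then $\Lambda^{(1)}>0$.
\end{proposition}

\begin{proof}
We have
\[
\log|\zeta(Q/2+y)|=\log|y^2-(m-Q/2)^2|-\log|y^2-Q^2/4| .
\]
Away from $\omega=0$, the Fourier transform of $\log|y-c|$ is
$-\pi|\omega|^{-1}e^{-\ii\omega\Re c-|\omega\Im c|}$. By~\eqref{rv} and
Parseval's identity,
\[
\int\log|\zeta|\,P_{F,F}=\frac1{2\pi}\int\Gamma(\omega)\,|\hat\rho(\omega)|^2d\omega,
\]
where
\[
\Gamma(\omega)=\frac{8\pi}{x|\omega|^3}\sin\frac\omega2\,\sin\frac{x\omega}2\,
\Bigl(\cos\frac{Q\omega}2-e^{-|\omega\Im m|}\cos\bigl((\Re m-\tfrac Q2)\omega\bigr)\Bigr).
\]
This function is even, bounded and continuous, with $\Gamma(0)=2\pi|\Im m|\geq0$.

There exists $\omega_0>0$ with $\Gamma(\omega_0)>0$. For non-real $m$ this
follows from continuity at~$0$. For real~$m$,
\[
\Gamma(\omega)=-\frac{16\pi}{x|\omega|^3}\sin\frac\omega2\,\sin\frac{x\omega}2\,
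\sin\frac{m\omega}2\,\sin\frac{(Q-m)\omega}2 .
\]
None of $x$, $m$, $Q-m$ is an integer, so $\Gamma$ changes sign at
$\omega=2\pi$.

Let $\xi$ be a smooth probability density of compact support, and take
\[
\rho(y)=c_D\,D^{-1}\xi(y/D)\,(1+\cos\omega_0y),
\]
where the normalization $c_D$ tends to $1$ as $D\to\infty$. Then $\hat\rho$
concentrates at $0$ and $\pm\omega_0$, and
\[
D\int\log|\zeta|\,P_{F,F}\longrightarrow
\|\xi\|_{L^2}^2\bigl(\Gamma(0)+\tfrac12\Gamma(\omega_0)\bigr)>0 .\qedhere
\]
\end{proof}

\subsection{Dependence on the mass}

\paragraph{Lower bound on the radius.}
We have $|1-m/y|\leq(1+|m|)\max(1,1/|y|)$, and the logarithm of the last factor
has integral at most~$2$ along any horizontal line. By~\eqref{Pbounds}, each
integral in~$\cE$ is at most $\alpha_{Iw}\alpha_{Jw}(2\log(1+|m|)+4)$. Then
\eqref{NA} gives
\[
\Lambda\leq2N\log(1+|m|)+4N .
\]
With~\eqref{upper}, this proves the first inequality in~\eqref{explicit} for
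all~$m$.

\paragraph{A maximally resonant profile.}
Let $F_*$ be the linear ramp with $\rho$ uniform on $[0,Q]$, and let
$P_*=P_{F_*,F_*}$. By~\eqref{rv}, $P_*$ is of class~$C^2$, supported on
$[-Q,2Q]$, symmetric about $Q/2$, and uniform modulo~$Q$. Hence
\[
P_*(0)=P_*(Q)=\frac1{2Q}.
\]
Take one window of height~$1$ with profile $F_*$ for every color. Then $\cA=N$
and $\cD=N/Q$, so
\begin{equation}\label{ramp}
\Lambda_B\geq\beta+\frac1N\sum_{I,J}\int g_{IJ}\,P_* .
\end{equation}
The potential $\int\log|E-y|\,P_*(E)\,dE$ differs from $\log(1+|y|)$ by a
function that is bounded on~$\CC$, locally uniformly in~$x$. Each integral
in~\eqref{ramp} is therefore $2\log(1+|m|)+O(1)$, uniformly in~$m$ and locally
uniformly in $x$ and~$a$. This proves the second inequality in~\eqref{explicit},
and completes the proofs of Theorem~\ref{thm} and Corollary~\ref{cor}.

\begin{proposition}\label{prop:smallmass}
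For $N=1$ and purely imaginary $m\neq0$,
\[
\frac{B+\pi|m|}Q-C|m|^2\leq-\log\Rabs\leq\frac{B+\pi|m|}Q ,
\]
where $C$ depends only on~$x$.
\end{proposition}

\begin{proof}
Here $\log|\zeta(E)|=G(E)+G(E-Q)$ with $G(E)=\frac12\log(1+|m|^2/E^2)\geq0$. The
transform $\hat G(\omega)=\pi(1-e^{-|m\omega|})/|\omega|$ is non-negative, with
$\hat G(0)=\pi|m|$.

Let $F$ be any profile of drop~$1$, and let $\rho=-F'$, a distribution of
compact support. Then
\[
\hat P_{F,F}(\omega)=-|\hat\rho(\omega)|^2\,
\frac{(1-e^{-\ii\omega})(1-e^{-\ii x\omega})}{x\omega^2}.
\]
At $\omega_n=2\pi n/Q$ with $n\neq0$ we have
$e^{-\ii x\omega_n}=e^{\ii\omega_n}$, so $\hat P_{F,F}(\omega_n)\leq0$. By
Parseval's identity on $\RR/Q\ZZ$,
\[
\int\log|\zeta|\,P_{F,F}\leq\sum_{n\in\ZZ}\int G(E+nQ)P_{F,F}(E)\,dE
=\frac1Q\sum_{n\in\ZZ}\hat G(\omega_n)\hat P_{F,F}(\omega_n)\leq\frac{\pi|m|}Q .
\]
Thus $\Lambda\leq\pi|m|/Q$, and \eqref{upper} gives the upper bound.

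For the lower bound, note that $G$ is even, $G(E)\leq|m|^2/(2E^2)$, and
$P_*(E)+P_*(-E)-2P_*(0)=O(\min(E^2,1))$. Hence
\[
\int\log|\zeta|\,P_*=2\int G\,P_*=2\pi|m|\,P_*(0)+O(|m|^2)
=\frac{\pi|m|}Q+O(|m|^2),
\]
and we conclude by \eqref{lower} and~\eqref{ramp}.
\end{proof}

\appendix

\section{Approximation by profiles}

\begin{lemma}\label{lem:rough}
Let $F$ be bounded and measurable, with $\Delta_1F\geq0$ and $\Delta_xF\geq0$
almost everywhere, and let $\alpha=\int\Delta_1F$. There are profiles $F_n$ with
drops $\alpha_n\leq\alpha$ such that $\alpha_n\to\alpha$, and such that
$\Delta_1F_n\to\Delta_1F$ and $\Delta_xF_n\to\Delta_xF$ in~$L^1$.
\end{lemma}

Since the kernels $g^\eta_{IJ}$ are bounded, this implies the convergence of
$\cE^\eta$ used in Section~\ref{sec:conv}.

\begin{proof}
Convolution with a smooth approximate identity preserves the inequalities
and~$\alpha$, and approximates both differences in~$L^1$. We may thus assume
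that $F$ is Lipschitz.

The monotone limits $F_\pm(h)=\lim_{n\to\infty}F(h\pm n)$ then exist locally
uniformly. They are continuous and $1$-periodic, and obey
$F_\pm(h+x)\leq F_\pm(h)$. Integrating over a period forces equality. As $x$ is
irrational, $F_\pm$ are constants. So $F$ has limits $F_\pm$ at $\pm\infty$, and
$F_--F_+=\alpha$.

If $\alpha=0$, then $F$ is constant and we take $F_n=0$. Otherwise, for small
$d>0$, the function
\[
F_d=\min\bigl(\max(F-F_+-d,0),\ \alpha-2d\bigr)
\]
is a non-decreasing $1$-Lipschitz function of~$F$. It is therefore a profile of
drop $\alpha-2d$, with $0\leq\Delta_cF_d\leq\Delta_cF$ for $c=1,x$. These
differences converge pointwise as $d\to0$, hence in $L^1$ by dominated
convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} L.~F. Alday, D.~Gaiotto and Y.~Tachikawa, Liouville correlation
functions from four-dimensional gauge theories, \emph{Lett. Math. Phys.} 91
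(2010) 167--197.

\bibitem{ABT} P.~Arnaudo, G.~Bonelli and A.~Tanzini, On the convergence of
Nekrasov functions, \emph{Ann. Henri Poincar\'e} 25 (2024) 2389--2425.

\bibitem{BGKRX} G.~Baverez, C.~Guillarmou, A.~Kupiainen, R.~Rhodes and Y.~Xie,
Virasoro conformal blocks and modular functor from Liouville CFT,
arXiv:2610.03540.

\bibitem{BFN} A.~Buryak, B.~L. Feigin and H.~Nakajima, A simple proof of the
formula for the Betti numbers of the quasihomogeneous Hilbert schemes,
arXiv:1302.2789.

\bibitem{CO} E.~Carlsson and A.~Okounkov, Exts and vertex operators,
\emph{Duke Math. J.} 161 (2012) 1797--1815.

\bibitem{DLPS} K.~A. Driver, D.~S. Lubinsky, G.~Petruska and P.~Sarnak,
Irregular distribution of $\{n\beta\}$, $n=1,2,3,\dots$, quadrature of singular
integrands, and curious basic hypergeometric series, \emph{Indag. Math.} 2
(1991) 469--481.

\bibitem{GRSS} P.~Ghosal, G.~Remy, X.~Sun and Y.~Sun, Probabilistic conformal
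blocks for Liouville CFT on the torus, \emph{Duke Math. J.} 173 (2024)
1085--1175.

\bibitem{ILT} A.~Its, O.~Lisovyy and Y.~Tykhyy, Connection problem for the
sine-Gordon/Painlev\'e III tau function and irregular conformal blocks,
\emph{Int. Math. Res. Not.} (2015) 8903--8924.

\bibitem{JK} G.~James and A.~Kerber, \emph{The Representation Theory of the
Symmetric Group}, Addison-Wesley, 1981.

\bibitem{Khin} A.~Ya. Khinchin, \emph{Continued Fractions}, University of
Chicago Press, 1964.

\bibitem{LF1} B.~Le Floch, Convergence of Nekrasov instanton sum with adjoint
matter, arXiv:2602.19425.

\bibitem{LF2} B.~Le Floch, Convergence of Nekrasov instanton sum for unitary
quivers, arXiv:2606.31953.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the
calculus of variations. The locally compact case, part~1, \emph{Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire} 1 (1984) 109--145.

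\bibitem{LW} N.~A. Loehr and G.~S. Warrington, A continuous family of partition
statistics equidistributed with length, \emph{J. Combin. Theory Ser.~A} 116
(2009) 379--403.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, Instanton counting on blowup.~I.
4-dimensional pure gauge theory, \emph{Invent. Math.} 162 (2005) 313--355.

\bibitem{Nek} N.~A. Nekrasov, Seiberg--Witten prepotential from instanton
counting, \emph{Adv. Theor. Math. Phys.} 7 (2003) 831--864.

\bibitem{NO} N.~A. Nekrasov and A.~Okounkov, Seiberg--Witten theory and random
partitions, arXiv:hep-th/0306238.

\end{thebibliography}

\end{document}
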